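\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\NP}{{\sf NP}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dia}{\hfill$\diamond$}

\begin{document}
\title{Optimal Long-Term Fairness in International Kidney Exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In the credit system for international kidney exchange, every round uses an optimal matching, and the difference between a country's fair share and what it receives is carried forward as a credit. The system is meant to keep the programme fair over many rounds. We determine when it does.
Suppose that there are $n$ countries and that, with hindsight, all credits could have been kept within $\pm B$. For equal transplant weights, we prove that the lexicographic rule of Benedek, Bir\'o, Kern, P\'alv\"olgyi and Paulusma keeps all credits within $\pm(nB+\frac{n-1}{2})$ forever. For every $n$ and $B$, no deterministic rule has a better guarantee, and the same holds for our bounds on coalitions.
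For unequal weights the lexicographic rule fails: with three countries, two weights and $B\leq 3$, its credits can grow linearly with time. It is also \NP-hard to apply with two weights and countries of size two, which answers a question of Benedek et al. We show that another rule, which needs one weighted matching computation per round, keeps the credits bounded whenever this is possible, provided that utilities are bounded integers. For every fixed $n\geq 3$, its competitive ratio is optimal up to a constant factor.
\end{abstract}

\section{Introduction}\label{s-intro}

Countries that merge their kidney exchange pools can perform more transplants, but each of them will stay only if it keeps receiving its fair share. A single round can rarely be divided exactly as agreed. The credit system of Klimentova et al.~\cite{KVPS21} therefore records the errors and tries to correct them later. Benedek, Bir\'o, Kern, P\'alv\"olgyi and Paulusma~\cite{BBKPP} modelled a round of this system as a partitioned matching game and studied the complexity of making the error in that round as small as possible.

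This leaves open whether the system does what it was designed for. Do the credits stay bounded, and is minimizing the current error the right way to keep them bounded? In this paper we answer both questions, for equal and for unequal transplant weights. We first fix our terminology.

\subsection{Basic Terminology}\label{s-basic}

Let $N=\{1,\ldots,n\}$, with $n\geq 2$, be a set of \emph{countries}. A \emph{coalition} is a subset of $N$. For $z\in\R^n$ and $S\subseteq N$ we write $z(S)=\sum_{p\in S}z_p$. We denote the $p$th unit vector by $\chi_p$, the Euclidean norm by $\|\cdot\|$ and the maximum norm by $\|\cdot\|_\infty$.

\medskip\noindent
{\it Rounds.} We use the model of~\cite{BBKPP}. A \emph{round} has a compatibility graph $G=(V,E)$, whose vertices are patient-donor pairs. Country $p$ owns a (possibly empty) set $V_p$, and these sets partition $V$. The \emph{width} is $\max_p|V_p|$. An edge $ij$ consists of two arcs with positive weights $w_{ij}$ and $w_{ji}$, where $w_{ij}$ is the utility of the transplant from the donor of $i$ to the patient of $j$. The edge has weight $w_{ij}+w_{ji}$. A matching $M$ gives country $p$ the utility
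$$u_p(M)=\sum_{ij\in M,\; j\in V_p}w_{ij}.$$
We write $u(M)=(u_1(M),\ldots,u_n(M))$ and $u_S(M)=\sum_{p\in S}u_p(M)$. Only matchings from the set $\M$ of maximum weight matchings may be used. The \emph{spread} of the round is the largest value of $\|u(M)-u(M')\|_\infty$ over $M,M'\in\M$. It is at most the width times the largest arc weight. A round is \emph{uniform} if all arc weights are $1$, so that $u_p(M)$ is the number of kidneys that $p$ receives.

The \emph{partitioned matching game} $(N,v)$ of the round assigns to a coalition $S$ the maximum weight $v(S)$ of a matching on $\bigcup_{p\in S}V_p$. Each round comes with an \emph{initial allocation} $y\in\R^n$ with $y(N)=v(N)$, which specifies the fair shares. It may, for instance, be the Shapley value or a \emph{core} allocation, that is, one with $y(S)\geq v(S)$ for all $S$. Our upper bounds hold for every choice of initial allocations.

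\medskip\noindent
{\it Credits.} A \emph{programme} is a finite or infinite sequence of rounds. We write $\M_t$, $v_t$ and $y^t$ for the data of round $t$. If $M_t\in\M_t$ is used in round $t$, then the \emph{credits} are
$$c^0=0,\qquad c^t=c^{t-1}+y^t-u(M_t).$$
Thus $c^t_p$ is the total amount owed to $p$ after round $t$. A \emph{rule} chooses $M_t$ without knowledge of later rounds.

The \emph{target allocation} of round $t$ is $x^t=y^t+c^{t-1}$. A matching $M\in\M_t$ is \emph{weakly close} if it minimizes $\|x^t-u(M)\|_\infty$. It is \emph{strongly close} if it lexicographically minimizes the list of the numbers $|x^t_p-u_p(M)|$, sorted non-increasingly. After the algorithm in~\cite{BBKPP}, we call the rule that always uses a strongly close matching {\tt Lex-Min}. Ties may be broken arbitrarily.

We describe a path by listing the owners of its vertices.

\medskip\noindent
{\it Example 1.} Let a uniform round consist of a path $(q,p,p,q)$. Then $v(\{p\})=2$, $v(\{q\})=0$ and $v(N)=4$, so the Shapley value gives $3$ to $p$ and $1$ to $q$. The only maximum matching gives both countries two kidneys, and the credits change by $\chi_p-\chi_q$. If this round is repeated forever, then no rule keeps the credits bounded. For a path $(p,p,q)$, the Shapley value gives $2$ to $p$ and $0$ to $q$, and a rule can choose between the changes $0$ and $\chi_p-\chi_q$. \dia

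\medskip\noindent
{\it The benchmark.} Example~1 shows that a rule must be compared with what is achievable. We use a generous benchmark, which knows all rounds in advance and may use the expected outcomes of lotteries. A \emph{plan} for a finite programme selects a vector $\bar u^t$ in the convex hull of $\{u(M)\mid M\in\M_t\}$ for each $t$. Its credits are $b^t=\sum_{\tau\leq t}(y^\tau-\bar u^\tau)$. The \emph{hindsight value} $B$ of the programme is the minimum of $\max_t\|b^t\|_\infty$ over all plans. For an infinite programme we take the supremum over its initial segments.

We also use a quantity that does not refer to plans. Let $r_t(S)=\max\{u_S(M)\mid M\in\M_t\}$, which is what $S$ receives when it has full priority. The \emph{overcommitment} of the programme is
$$D=\sup_{S\subseteq N,\ 0\leq s\leq t}\ \sum_{\tau=s+1}^{t}\bigl(y^\tau(S)-r_\tau(S)\bigr)\geq 0.$$

A rule is \emph{$\rho$-competitive} on a class of programmes if there is a constant $a$ such that $\|c^t\|_\infty\leq\rho B+a$ for every programme in the class and every $t$. For a randomized rule we take the expectation of $\|c^t\|_\infty$, with the programme fixed in advance. In practice, later pools depend on earlier choices. Our upper bounds still apply, with $B$ and $D$ computed for the rounds that actually occur.

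\subsection{Known Results}\label{s-known}

Benedek et al.~\cite{BBKPP} showed that a strongly close matching can be found in polynomial time if the round is uniform or has width~$1$. They also showed that finding a weakly close matching is \NP-hard in general, and asked whether it remains so when the width and the number of distinct weights are both constant. Recent work on stability in this setting, such as~\cite{AC26,CN26}, also concerns single rounds. The behaviour of the credits over time has been studied by simulation~\cite{BBKP22,KVPS21}. We are not aware of any proven guarantee for it. Hajaj et al.~\cite{HDHSS15} analysed a different credit mechanism, whose purpose is truthful reporting.

The closest theory comes from other areas, and we borrow ideas from it. In the carpool problem~\cite{FW83}, one driver must be chosen each day from those present. The greedy rule has a worst-case error that is linear in the number of participants, and it is optimal among deterministic rules~\cite{AANRSW98,CNPTW11}. There each day's shares can be met by a lottery, so $B=0$. Stability against an adversary who holds a good schedule was studied for single-commodity routing and load balancing~\cite{AKK08,ABBS01}. Our proof of Theorem~\ref{t-upper} uses invariants on set sums of the kind found in these papers, and its second half follows an idea of Anshelevich, Kempe and Kleinberg~\cite{AKK08}.

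Our rule for unequal weights is an instance of the principle behind Blackwell's approachability strategy~\cite{Bl56} and max-weight scheduling~\cite{TE92}. Lemma~\ref{l-potential} is a quantitative form, for integer vectors, of the perceptron cycling theorem of Block and Levin~\cite{BL70}; see~\cite{AH05} for other quantitative forms. Lemma~\ref{l-lines} is in the spirit of B\'ar\'any's analysis of balancing games~\cite{Ba79}. We prove all these lemmas in full.

\subsection{New Results for Uniform Programmes}\label{s-new1}

Our first result bounds the credits of {\tt Lex-Min} independently of the number of rounds and of the sizes of the pools.

\begin{theorem}\label{t-upper}
In a uniform programme, the credits of {\tt Lex-Min} satisfy, for every round $t$ and every coalition $S$ of size $k$,
\begin{align}
|c^t(S)|&\leq k(n-k)\bigl(B+\tfrac12\bigr)+\min\{k,n-k\}B,\label{e-B}\\
|c^t(S)|&\leq k(n-k)\bigl(D+\tfrac12\bigr).\label{e-D}
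\end{align}
In particular, $|c^t_p|\leq nB+\frac{n-1}{2}$ for every country $p$.
\end{theorem}

\begin{corollary}\label{c-main}
For an infinite uniform programme, the following are equivalent:
\begin{enumerate}
\item[(i)] the credits of {\tt Lex-Min} are bounded;
\item[(ii)] some sequence of maximum matchings has bounded credits;
\item[(iii)] the overcommitment is finite.
\end{enumerate}
If these conditions hold and all initial allocations are in the core, then under {\tt Lex-Min} every coalition $S$ receives at least $\sum_{t\leq T}v_t(S)-\frac{n^2}{4}(D+\frac12)$ kidneys in the first $T$ rounds, for every $T$.
\end{corollary}

\noindent
So {\tt Lex-Min} can only fail if some coalition is promised arbitrarily more than it could receive with full priority. Moreover, bound~(\ref{e-B}) is the exact optimum for all values of its parameters.

\begin{theorem}\label{t-lower}
Let $1\leq k<n$, $B\geq0$ and $\varepsilon>0$. For every deterministic rule, there is a finite uniform programme, with initial allocations in the core and hindsight value at most $B$, at the end of which some coalition $S$ of size $k$ has
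$$|c(S)|>k(n-k)\bigl(B+\tfrac12\bigr)+\min\{k,n-k\}B-\varepsilon.$$
For every randomized rule, the same holds in expectation if the term $\frac12$ is omitted.
\end{theorem}

\noindent
Hence the optimal competitive ratio for uniform programmes is exactly $n$, with or without randomization, and {\tt Lex-Min} attains it.

\subsection{New Results for Weighted Programmes}\label{s-new2}

For unequal weights we analyse the rule {\tt Max-Credit}, which uses a matching $M\in\M_t$ that maximizes $\sum_p c^{t-1}_pu_p(M)$. This rule does not try to meet the current target.

\begin{theorem}\label{t-wupper}
Each round of {\tt Max-Credit} takes one maximum weight matching computation. If all rounds have spread at most $U$, then
$$\|c^t\|_\infty\leq B+\sqrt{nU(2B+U)\,t}\qquad\text{for all $t$.}$$
If, in addition, $U\geq1$ and all arc weights are integers, then
$$\|c^t\|_\infty\leq(2\sqrt n)^{n}\,U^{n-1}(B+U)\qquad\text{for all $t$.}$$
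\end{theorem}

\noindent
Thus, for integer weights and bounded spread, the credits can be kept bounded in polynomial time per round whenever they can be kept bounded at all. The constant is large, but no rule can avoid this.

\begin{theorem}\label{t-wlower}
Let $n\geq3$ and $U\geq1$ be integers. Consider the programmes with arc weights in $\{1,2\}$, spread at most $U$, width at most $2U$ and Shapley values as initial allocations. If a (possibly randomized) rule is $\rho$-competitive on this class, then
$$\rho\geq\max\Bigl\{\frac13\Bigl\lfloor\frac{U}{n-1}\Bigr\rfloor^{n-1},\ \frac{2^{n-2}}{n}\Bigr\}.$$
\end{theorem}

\noindent
So for fixed $n\geq3$ the optimal ratio is $\Theta(U^{n-1})$, and {\tt Max-Credit} attains it. A second weight also changes the dependence on $n$ from linear to exponential.

Our last two results concern the approach of minimizing the current error. With unequal weights, it is both unsafe and intractable.

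\begin{theorem}\label{t-fail}
There are programmes with period $4$ and Shapley values as initial allocations that have the following properties.
\begin{enumerate}
\item[(a)] There are three countries, the arc weights are in $\{1,2\}$, the width is $6$ and $B\leq3$. Every sequence of weakly close matchings, and hence {\tt Lex-Min}, has $\|c^{4j}\|_\infty=j$ for all $j$.
\item[(b)] There are four countries, the programme is uniform and $B\leq1$. Some sequence of weakly close matchings has $\|c^{4j}\|_\infty=j$ for all $j$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t-hard}
Finding a weakly close matching for a given target allocation is \NP-hard for rounds of width $2$ with arc weights in $\{1,2\}$.
\end{theorem}

\noindent
Part~(b) of Theorem~\ref{t-fail} shows that Theorem~\ref{t-upper} needs strong closeness. Theorem~\ref{t-hard} answers the question of~\cite{BBKPP} mentioned above, with the smallest constants that their polynomial-time algorithms leave possible. Table~\ref{t-table} summarizes our results.

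\begin{table}[t]
\centering
\begin{tabular}{l|c|c}
 & uniform & integer weights, spread $\leq U$\\
\hline
optimal competitive ratio & $n$ & $\Theta(U^{n-1})$ for fixed $n\geq3$\\
polynomial-time rule attaining it\ & {\tt Lex-Min} & {\tt Max-Credit}\\
strongly close matchings & optimal & may diverge; \NP-hard\\
weakly close matchings & \ may diverge\ \ & may diverge; \NP-hard
\end{tabular}
\vspace*{2mm}
\caption{Long-term behaviour of the credit system. To diverge means to have unbounded credits although the hindsight value is finite.}\label{t-table}
\end{table}

\section{The Proofs of Theorems~\ref{t-upper} and~\ref{t-lower}}\label{s-uniform}

Throughout the paper we use that $c^t(N)=b^t(N)=0$. In proving upper bounds we may assume that the programme is finite.

We start with two lemmas. A coalition $S\notin\{\emptyset,N\}$ is \emph{separated at time $t$} if $c^t_p-c^t_q>1$ for all $p\in S$ and $q\notin S$.

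\begin{lemma}\label{l-separated}
Suppose that round $t$ is uniform and that $M_t$ is strongly close. If $S$ is separated at time $t$, then $u_S(M_t)=r_t(S)$.
\end{lemma}

\begin{proof}
Suppose that $u_S(M^*)>u_S(M_t)$ for some $M^*\in\M_t$. Both matchings are maximum, so their symmetric difference consists of even cycles and even paths. Each of these paths has one end covered only by $M^*$ and one end covered only by $M_t$. As $u_S(M^*)>u_S(M_t)$, there is a path whose first end belongs to some $p\in S$ and whose second end belongs to some $q\notin S$.

Switching $M_t$ along this path gives a maximum matching with utility vector $u(M_t)+\chi_p-\chi_q$. In the vector $c^t=x^t-u(M_t)$, the switch replaces $c^t_p$ and $c^t_q$ by $c^t_p-1$ and $c^t_q+1$. Both new values lie strictly between $c^t_q$ and $c^t_p$. Hence both have absolute value less than $\max\{|c^t_p|,|c^t_q|\}$, and the sorted list of absolute values decreases lexicographically. This is a contradiction. \qed
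\end{proof}

\noindent
For $\beta>0$, let $\varphi(k)=\beta k(n-k)$. Then
\begin{equation}\label{e-concave}
\varphi(k-1)+\varphi(k+1)=2\varphi(k)-2\beta.
\end{equation}

\begin{lemma}\label{l-gap}
Let $z\in\R^n$ with $z(N)=0$. If some coalition $S$ has $z(S)>\varphi(|S|)$, then there is such a coalition $S\notin\{\emptyset,N\}$ with $z_p-z_q>2\beta$ for all $p\in S$ and $q\notin S$.
\end{lemma}

\begin{proof}
Let $S$ be an inclusion-minimal maximizer of $z(S)-\varphi(|S|)$, and let $k=|S|$. The maximum is positive, so $S\notin\{\emptyset,N\}$. Comparing $S$ with $S\setminus\{p\}$ and with $S\cup\{q\}$ gives $z_p>\varphi(k)-\varphi(k-1)$ and $z_q\leq\varphi(k+1)-\varphi(k)$. Now apply~(\ref{e-concave}). \qed
\end{proof}

\noindent
{\it Proof of Theorem~\ref{t-upper}.}
We first prove~(\ref{e-B}). Fix a plan with $\|b^t\|_\infty\leq B$ for all $t$, and let $e^t=c^t-b^t$. Then $e^0=0$ and
\begin{equation}\label{e-step}
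e^t=e^{t-1}+\bar u^t-u(M_t).
\end{equation}
Let $\beta=B+\frac12$. We claim that $e^t(S)\leq\varphi(|S|)$ for all $t$ and $S$. If not, let $t$ be the first time at which this fails, and let $S$ be given by Lemma~\ref{l-gap} for $z=e^t$. For $p\in S$ and $q\notin S$ we have
$$c^t_p-c^t_q\geq e^t_p-e^t_q-2B>2\beta-2B=1.$$
So $S$ is separated at time $t$, and Lemma~\ref{l-separated} gives $u_S(M_t)=r_t(S)\geq\bar u^t(S)$. By~(\ref{e-step}), $e^t(S)\leq e^{t-1}(S)\leq\varphi(|S|)$, a contradiction.

Applying the claim to $S$ and to $N\setminus S$ gives $|e^t(S)|\leq\varphi(k)$. As $|b^t(S)|\leq\min\{k,n-k\}B$, we obtain~(\ref{e-B}).

\medskip\noindent
We now prove~(\ref{e-D}). Let $\beta=D+\frac12$. By taking complements, it suffices to show that $c^t(S)\leq\varphi(|S|)$ for all $t$ and $S$. Let $t$ be the first time at which this fails, let $S$ be given by Lemma~\ref{l-gap} for $z=c^t$, and let $k=|S|$. As $2\beta\geq1$, the coalition $S$ is separated at time $t$. It is not separated at time $0$. Let $s<t$ be the last time before $t$ at which it is not separated. By Lemma~\ref{l-separated},
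$$c^t(S)=c^s(S)+\sum_{\tau=s+1}^t\bigl(y^\tau(S)-r_\tau(S)\bigr)\leq c^s(S)+D.$$
There are $p\in S$ and $q\notin S$ with $c^s_p-c^s_q\leq1$. By the choice of $t$ and by~(\ref{e-concave}),
$$2c^s(S)=c^s(S\setminus\{p\})+c^s(S\cup\{q\})+c^s_p-c^s_q\leq2\varphi(k)-2\beta+1=2\varphi(k)-2D.$$
Hence $c^t(S)\leq\varphi(k)$, a contradiction. \qed

\medskip\noindent
{\it Proof of Corollary~\ref{c-main}.}
Clearly (i) implies (ii). Every sequence of maximum matchings satisfies $\sum_{\tau=s+1}^t(y^\tau(S)-r_\tau(S))\leq c^t(S)-c^s(S)$, so (ii) implies (iii). By~(\ref{e-D}), (iii) implies (i). The last statement follows from~(\ref{e-D}) and the identity $\sum_{t\leq T}u_S(M_t)=\sum_{t\leq T}y^t(S)-c^T(S)$. \qed

\medskip\noindent
Both of our lower bounds rest on the next lemma. It says that uncertainties in different directions add up, whatever a rule does.

\begin{lemma}\label{l-lines}
Let $X\subseteq\R^n$ be non-empty and bounded, and let $S\subseteq N$. Let $\D$ be a finite set of pairwise non-parallel vectors $d$ with $d(S)>0$. Suppose that for all $z\in X$ and $d\in\D$, the set $\{\lambda\in\R\mid z+\lambda d\in X\}$ has diameter at least $\ell_d$. Then
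$$\sup_{z\in X}|z(S)|\geq\frac12\sum_{d\in\D}\ell_d\,d(S).$$
\end{lemma}

\begin{proof}
The vectors $d/d(S)$ are distinct, so we can choose $\eta\in\R^n$ such that the numbers $\xi_d=-\ip{\eta}{d}/d(S)$ are distinct. Let $\Lambda=\sup_{z\in X}|z(S)|$ and
$$f(\xi)=\sup_{z\in X}\bigl(\ip{\eta}{z}+\xi\,z(S)\bigr).$$
The function $f$ is finite and convex, and its slopes lie in $[-\Lambda,\Lambda]$.

Fix $d\in\D$ and $\varepsilon>0$, and choose $z\in X$ that attains $f(\xi_d)$ up to $\varepsilon$. The function $z\mapsto\ip{\eta}{z}+\xi_dz(S)$ is constant on lines parallel to $d$. So there are points $z^+,z^-\in X$ that attain $f(\xi_d)$ up to $\varepsilon$ and have $z^+(S)-z^-(S)\geq(\ell_d-\varepsilon)d(S)$. For $\delta>0$, we use $z^+$ at $\xi_d+\delta$ and $z^-$ at $\xi_d-\delta$, and then let $\varepsilon$ tend to $0$. This gives
$$f(\xi_d+\delta)+f(\xi_d-\delta)-2f(\xi_d)\geq\delta\,\ell_d\,d(S).$$
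Hence the slope of $f$ jumps by at least $\ell_d\,d(S)$ at $\xi_d$. These jumps occur at distinct points, so their sum is at most $2\Lambda$. \qed
\end{proof}

\noindent
{\it Proof of Theorem~\ref{t-lower}.}
Fix a coalition $S$ of size $k$, let $\D=\{\chi_p-\chi_q\mid p\in S,\ q\notin S\}$ and let $m=\lceil B\rceil+1$. A \emph{phase} has parameters $d=\chi_p-\chi_q\in\D$, $\theta\in[0,1)$ and $\mu\in[-B,B]$. It consists of two uniform rounds, in which only $p$ and $q$ own vertices or have non-zero shares.
\begin{itemize}
\item The first round is the disjoint union of $m$ paths $(p,p,q)$, $m$ paths $(q,q,p)$ and one edge $(p,q)$. We set $y_p=2m+1+\theta$ and $y_q=2m+1-\theta$. The possible changes of the credits are $(\theta+j)d$ for the integers $j\in[-m,m]$.
\item The second round consists of $m$ disjoint edges $(p,q)$. We set $y_p=m+\mu$ and $y_q=m-\mu$. The credits change by $\mu d$.
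\end{itemize}
We have $v(\{p\})=v(\{q\})=2m$ in the first round and $v(\{p\})=v(\{q\})=0$ in the second, so both allocations are in the core. As $-\mu\in[\theta-m,\theta+m]$, a plan can change its credits by $-\mu d$ in the first round. Hence every sequence of phases has a plan whose credits are at most $B$ in absolute value and are zero at the end of each phase.

Consider a deterministic rule, and let $X$ be the set of its credit vectors at the ends of finite sequences of phases. The sums $z(S')$ with $|S'|=k$ determine a vector $z$ with $z(N)=0$ linearly. So if $X$ is unbounded, then one of these sums is unbounded on $X$ and we are done. Assume that $X$ is bounded.

Let $z\in X$ and $d\in\D$. Fix a sequence of phases that leads to $z$, and append a phase with parameters $d,\theta,\mu$. After its first round, the credits are $z+\lambda(\theta)d$, where $\lambda(\theta)-\theta$ is an integer and $\lambda(\theta)$ does not depend on $\mu$. The values $\lambda(\theta)$ meet every residue class modulo $1$, so they form a set of diameter at least $1$. All points $z+(\lambda(\theta)\pm B)d$ belong to $X$. We can therefore apply Lemma~\ref{l-lines} with $\ell_d=2B+1$. It yields a sequence of phases after which $|c(S)|>k(n-k)(B+\frac12)-\varepsilon$.

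Finally, choose $\min\{k,n-k\}$ disjoint pairs $(p,q)$ with $p\in S$ and $q\notin S$. For each pair, append a round of the second type, with $\mu=B$ if $c(S)\geq0$ and $\mu=-B$ otherwise. This increases $|c(S)|$ by $\min\{k,n-k\}B$, and the hindsight value remains at most $B$.

For a randomized rule, let $X$ consist of the expected credit vectors. The expected change in the first round of a phase is a multiple of $d$ that does not depend on $\mu$. So the same argument applies with $\ell_d=2B$. It remains to note that $\mathbb{E}|c(S)|\geq|\mathbb{E}\,c(S)|$. \qed

\section{The Proofs of Theorems~\ref{t-wupper} and~\ref{t-wlower}}\label{s-weighted}

For Theorem~\ref{t-wupper} we again follow the difference between the credits of the rule and those of a plan. We will see that each step of this difference is almost non-increasing for the Euclidean norm. Such steps can still increase the norm, so we construct a function that they never increase.

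\begin{lemma}\label{l-potential}
Let $L\geq1$ and $\beta>0$, and let $\D$ be the set of vectors $d\in\Z^n$ with $d(N)=0$ and $\|d\|\leq L$. There is a convex function $\Phi:\R^n\to\R$ such that
\begin{enumerate}
\item[(i)] $\|z\|^2\leq\Phi(z)$ for all $z$, and $\Phi(0)\leq\beta^2(2L)^{2(n-1)}$;
\item[(ii)] if $d\in\D$ and $\ip{z+d}{d}\leq\beta L$, then $\Phi(z+d)\leq\Phi(z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{flat} is a linear subspace spanned by a subset of $\D$. There are finitely many flats, and each has dimension at most $n-1$. For a flat $F$, let $\det F$ be the volume of a fundamental domain of the lattice $F\cap\Z^n$, with $\det\{0\}=1$. The square of $\det F$ is the Gram determinant of linearly independent integer vectors, so $\det F\geq1$. We define
$$R(F)=\frac{\beta\,(2L)^{\dim F}}{\det F}\qquad\text{and}\qquad\Phi(z)=\max_F\bigl(\dist(z,F)^2+R(F)^2\bigr),$$
where the maximum is over all flats. The function $\Phi$ is a maximum of convex functions. Property~(i) follows from the flat $\{0\}$ and from $\det F\geq1$.

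To prove~(ii), let $z'=z+d$, let $F$ attain the maximum for $z'$, and write $R=R(F)$. It suffices to show that $\dist(z,F)\geq\dist(z',F)$. This is clear if $d\in F$, so assume that $d\notin F$.

Write $d=d_F+h\nu$, where $d_F\in F$, $\nu$ is a unit vector orthogonal to $F$, and $0<h\leq L$. Let $F^+$ be the flat spanned by $F$ and $d$. The lattice $(F\cap\Z^n)+\Z d$ is a full-rank sublattice of $F^+\cap\Z^n$, and its fundamental domain has volume $h\det F$. Hence $\det F^+\leq h\det F$, and so
$$R(F^+)\geq\frac{2L}{h}\,R.$$
Let $z'_F$ be the orthogonal projection of $z'$ onto $F$, and let $\alpha=\ip{z'}{\nu}$. We compare $F$ with two other flats. Comparing it with $F^+$ gives
\begin{equation}\label{e-up}
\alpha^2=\dist(z',F)^2-\dist(z',F^+)^2\geq R(F^+)^2-R^2\geq\frac{3L^2R^2}{h^2}.
\end{equation}
Comparing it with $\{0\}$ gives $\|z'_F\|^2+\beta^2\leq R^2$, and therefore
\begin{equation}\label{e-down}
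\alpha h=\ip{z'}{d}-\ip{z'_F}{d_F}\leq L\bigl(\beta+\|z'_F\|\bigr)\leq\sqrt2\,LR.
\end{equation}
By~(\ref{e-up}) we have $|\alpha|h\geq\sqrt3\,LR$, so~(\ref{e-down}) forces $\alpha<0$. As $z=z'-d$ and $d\in F^+$, we conclude that
$$\dist(z,F)^2=\dist(z',F^+)^2+(\alpha-h)^2>\dist(z',F^+)^2+\alpha^2=\dist(z',F)^2.$$
This proves~(ii). \qed
\end{proof}

\noindent
{\it Proof of Theorem~\ref{t-wupper}.}
Give each edge $ij$ with $i\in V_p$ and $j\in V_q$ the secondary weight $c^{t-1}_qw_{ij}+c^{t-1}_pw_{ji}$. A matching $M$ then has secondary weight $\ip{c^{t-1}}{u(M)}$. So {\tt Max-Credit} only has to maximize the weight first and the secondary weight second. After multiplying the weights by a sufficiently large number of polynomial length and adding the secondary weights, this is one maximum weight matching problem. It can be solved in polynomial time~\cite{Ed65}.

Fix a plan with $\|b^t\|_\infty\leq B$ for all $t$, and let $e^t=c^t-b^t$. Consider a vector $d=u(M)-u(M_t)$ with $M\in\M_t$. We have $d(N)=0$ and $\|d\|_\infty\leq U$. The choice of $M_t$ gives $\ip{c^{t-1}}{d}\leq0$, so
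\begin{equation}\label{e-inner}
\ip{e^{t-1}}{d}\leq-\ip{b^{t-1}}{d}\leq nBU\qquad\text{and}\qquad\|d\|^2\leq nU^2.
\end{equation}
By~(\ref{e-step}), $e^t$ is a convex combination of the points $e^{t-1}+d$ for these vectors $d$. By~(\ref{e-inner}) and the convexity of $\|\cdot\|^2$, we get $\|e^t\|^2\leq\|e^{t-1}\|^2+nU(2B+U)$. This proves the first bound.

Now let the arc weights be integers, and let $L=\sqrt n\,U$ and $\beta=\sqrt n\,(B+U)$. Each of the vectors $d$ belongs to the set $\D$ of Lemma~\ref{l-potential}. By~(\ref{e-inner}), it satisfies $\ip{e^{t-1}+d}{d}\leq nU(B+U)=\beta L$. Hence $\Phi(e^{t-1}+d)\leq\Phi(e^{t-1})$, and convexity gives $\Phi(e^t)\leq\Phi(e^{t-1})$. It follows that $\|e^t\|^2\leq\Phi(0)$ for all $t$, and so
$$\|c^t\|_\infty\leq B+\sqrt n\,(B+U)(2\sqrt n\,U)^{n-1}\leq(2\sqrt n)^nU^{n-1}(B+U).$$
This proves the second bound. \qed

\medskip\noindent
For Theorem~\ref{t-wlower}, and later for Theorem~\ref{t-fail}, we need rounds with prescribed effects.

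\begin{lemma}\label{l-rounds}
Let $d\in\Z^n\setminus\{0\}$ with $d(N)=0$. There are rounds ${\sf Option}(d)$ and ${\sf Force}(d)$ with arc weights in $\{1,2\}$, width $2\|d\|_\infty$ and Shapley values as initial allocations, such that the possible changes of the credits are $0$ and $d$ in ${\sf Option}(d)$, and only $d$ in ${\sf Force}(d)$. In particular, both rounds have spread at most $\|d\|_\infty$.
\end{lemma}

\begin{proof}
A \emph{block} is an edge with both ends in the same country. Country $p$ gets $|d_p|$ blocks, which are \emph{positive} if $d_p>0$ and \emph{negative} if $d_p<0$. As $d(N)=0$, we can join the blocks by further edges, called \emph{links}, into one cycle on which positive and negative blocks alternate. Every edge has one arc of weight $1$ and one arc of weight $2$. On a link, the arc of weight $2$ enters the negative block. This is the graph of ${\sf Option}(d)$.

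All edges have weight $3$, so the maximum weight matchings are the set of blocks and the set of links. The first gives utility $3$ to every block. The second gives $2$ to every positive block and $4$ to every negative block. We have $v(S)=3\sum_{p\in S}|d_p|$, so the game is additive and its Shapley value is $y_p=3|d_p|$. The two possible changes are therefore $0$ and $d$.

We obtain ${\sf Force}(d)$ by keeping all vertices and only the links. The game is now a sum of games, one for each link, in which two countries earn $3$ together and nothing separately. The Shapley value splits each of these amounts equally, so again $y_p=3|d_p|$. The only maximum weight matching is the set of links, and it changes the credits by $d$. \qed
\end{proof}

\noindent
{\it Proof of Theorem~\ref{t-wlower}.}
Let $\D$ be the set of vectors $d\in\Z^n$ with $d(N)=0$ and $0<d_1=\|d\|_\infty\leq U$ whose entries have greatest common divisor $1$. These vectors are pairwise non-parallel. We show that $\rho\geq|\D|$.

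Let $B$ be a positive multiple of $U!$. For $d\in\D$, let $m_d=B/d_1$. A \emph{phase} has parameters $d\in\D$ and $\sigma\in\{1,-1\}$. It consists of $m_d$ copies of ${\sf Option}(d)$, then $m_d$ copies of ${\sf Option}(-d)$, and then $m_d$ copies of ${\sf Force}(\sigma d)$. Consider the plan that chooses the non-zero change in the copies of ${\sf Option}(-\sigma d)$ and the zero change in the other copies. In each phase its credits move from $0$ to $-\sigma m_dd$ and back. So every sequence of phases has hindsight value at most $B$.

Let $X$ be the set of expected credit vectors of the rule at the ends of finite sequences of phases. As the rule is $\rho$-competitive, $\|z\|_\infty\leq\rho B+a$ for all $z\in X$. Let $z\in X$ and $d\in\D$, and append a phase with parameters $d,\sigma$ to a sequence that leads to $z$. The first $2m_d$ rounds of the phase do not depend on $\sigma$, and they lead to expected credits $z+\lambda d$ for some $\lambda$. Hence both points $z+(\lambda\pm m_d)d$ belong to $X$. Lemma~\ref{l-lines}, with $S=\{1\}$ and $\ell_d=2m_d$, gives
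$$\rho B+a\geq\sum_{d\in\D}m_dd_1=|\D|\,B.$$
As $B$ can be arbitrarily large, $\rho\geq|\D|$.

It remains to count. Let $m=\lfloor U/(n-1)\rfloor$. Every tuple $(k_2,\ldots,k_n)\in\{1,\ldots,m\}^{n-1}$ with greatest common divisor $1$ gives a vector $(\sum_ik_i,-k_2,\ldots,-k_n)$ in $\D$. As $n\geq3$, the number of other tuples is at most
$$\sum_{g\geq2}(m/g)^{n-1}\leq\Bigl(\frac{\pi^2}{6}-1\Bigr)m^{n-1}\leq\frac23\,m^{n-1}.$$
So $|\D|\geq m^{n-1}/3$. Next, let $j=\lfloor n/2\rfloor$. The set $\D$ contains every vector with $d_1=1$ whose first $2j$ entries are $\pm1$ and sum to zero, and whose remaining entry, if any, is zero. So $|\D|\geq\binom{2j-1}{j}\geq2^{2j-1}/(2j)\geq2^{n-2}/n$. \qed

\section{The Proofs of Theorems~\ref{t-fail} and~\ref{t-hard}}\label{s-close}

\noindent
{\it Proof of Theorem~\ref{t-fail}.}
(a) We repeat the following four rounds from Lemma~\ref{l-rounds}:
$${\sf Force}(3,-3,0),\quad{\sf Option}(-1,3,-2),\quad{\sf Force}(-3,3,0),\quad{\sf Option}(2,-3,1).$$
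If we always choose the zero change when there is a choice, then the credits only take the values $(3,-3,0)$ and $0$. So $B\leq3$.

Now use weakly close matchings, and suppose that a period starts with credits $(j,0,-j)$, where $j\geq0$. After the first round, the credits are $(j+3,-3,-j)$. The non-zero change in the second round leads to $(j+2,0,-j-2)$. This vector has a smaller maximum norm, so it is chosen. After the third round, the credits are $(j-1,3,-j-2)$. The non-zero change in the fourth round leads to $(j+1,0,-j-1)$, which again has a smaller maximum norm and is chosen. The claim follows by induction on $j$.

\medskip\noindent
(b) We repeat four uniform rounds, whose graphs are the paths
$$(4,1,1,4),\quad(2,2,3),\quad(1,4,4,1),\quad(1,1,4).$$
By Example~1, the first and third rounds force the changes $\chi_1-\chi_4$ and $\chi_4-\chi_1$. The second and fourth rounds offer the changes $\chi_2-\chi_3$ and $\chi_1-\chi_4$, respectively, besides the zero change. Always choosing the zero change shows that $B\leq1$.

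If instead we always choose the non-zero change, then a period that starts at $(j,j,-j,-j)$ passes through
$$(j+1,j,-j,-j-1),\quad(j+1,j+1,-j-1,-j-1),\quad(j,j+1,-j-1,-j)$$
and ends at $(j+1,j+1,-j-1,-j-1)$. All four vectors have maximum norm $j+1$. So in the second and fourth rounds both choices are weakly close. \qed

\medskip\noindent
{\it Proof of Theorem~\ref{t-hard}.}
We reduce from {\sc Exact Cover by $3$-Sets}, which is \NP-complete~\cite{GJ79}. An instance consists of $m$ subsets of size $3$ of a ground set with $3\ell$ elements. The question is whether some of these subsets partition the ground set. We may assume that every element lies in some subset. We construct a round and a target allocation as follows.
\begin{itemize}
\item For each subset $A$, take a $6$-cycle on which three \emph{ports} $A_a$, for $a\in A$, alternate with three \emph{spacers}. Clockwise arcs have weight $2$ and anticlockwise arcs have weight $1$.
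\item For each element $a$, take a star with one leaf $a_A$ for every subset $A$ containing $a$. All its arcs have weight $1$.
\item Each pair $\{A_a,a_A\}$ is a country with target $2$. Each spacer is a country with target $\frac32$. Each centre of a star is a country with target $1$.
\end{itemize}
So far, the maximum weight of a matching is $9m+6\ell$, and the targets sum to $\frac{21}{2}m+3\ell$. The difference is $\frac12(3m-6\ell)$. To remove it, we add $|3m-6\ell|$ countries, each owning one isolated edge with two arcs of weight $1$. We give them all target $\frac32$ if $3m>6\ell$, and target $\frac52$ otherwise. The targets now form an allocation, and the width is $2$.

A maximum weight matching consists of a perfect matching of each cycle, one edge of each star and all the isolated edges. On the cycle of $A$, either all ports receive $2$ and all spacers receive $1$, or all ports receive $1$ and all spacers receive $2$. In the second case we say that $A$ is \emph{chosen}.

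Every country that is not of the form $\{A_a,a_A\}$ deviates from its target by at most $\frac12$. The country $\{A_a,a_A\}$ has no deviation if $A$ is chosen and $a_A$ is matched, or if $A$ is not chosen and $a_A$ is not matched. Otherwise its deviation is $1$. Exactly one leaf of each star is matched. Hence a maximum weight matching with all deviations at most $\frac12$ exists if and only if the subsets can be chosen so that each element lies in exactly one of them. A weakly close matching therefore decides the instance. \qed

\section{Conclusions}\label{s-con}

We determined how well a credit system can balance an international kidney exchange programme over time. When kidneys are counted, {\tt Lex-Min} keeps the credits bounded whenever any sequence of choices does, and its worst-case guarantee is exactly optimal among deterministic rules. When transplants are weighted, minimizing the current error is \NP-hard and can make the credits diverge. The polynomial-time rule {\tt Max-Credit} should then be preferred if the aim is a long-term guarantee.

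Theorems~\ref{t-upper} and~\ref{t-wupper} use little of the structure of matchings. Theorem~\ref{t-upper} depends on it only through Lemma~\ref{l-separated}. That lemma remains true if the credits count kidneys while the programme only allows maximum matchings that are best for some secondary edge weighting. Indeed, exchanging a path between two such matchings preserves their total secondary weight, so both remain best. The bounds of Theorem~\ref{t-wupper} only use that each round offers finitely many utility vectors with the same sum. They therefore also hold for longer exchange cycles, although choosing a solution may then be \NP-hard.

We do not settle the deterministic complexity of a single round with a fixed number of countries and a fixed number of weights. By~\cite{BBKPP}, this case contains {\sc Exact Perfect Matching}, which has a randomized polynomial-time algorithm~\cite{MVV87} but no known deterministic one on general graphs (see~\cite{Go26}). Theorem~\ref{t-wupper} shows that bounded credits do not require solving that problem. We end with three questions.

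\begin{enumerate}
\item For spread $1$, the optimal competitive ratio lies between $2^{\Omega(n)}$ and $2^{O(n\log n)}$. What is its true order?
\item Does the ratio for weighted programmes become polynomial in $n$ if each round may lose a small fraction of the maximum weight?
\item Our benchmark faces the same pools as the rule. For which arrival and departure processes can a rule compete with a benchmark whose pools evolve according to its own choices?
\end{enumerate}

\end{document}
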